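\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bo}{\mathrm{O}}
\newcommand{\asec}{\alpha^{\mathrm{sec}}}
\newcommand{\amax}{\alpha^{\mathrm{max}}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Smooth Densities for Stochastic Fixed Points]{A Short Proof of Smoothness for Solutions to Stochastic Fixed Point Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

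\begin{abstract}
Leckey gave five conditions under which the solutions to a system of stochastic fixed point equations in $\R^d$ have bounded smooth densities, which are Schwartz functions if all moments are finite. We prove this theorem by a short elementary argument. One of the five conditions is never used, and another is weakened from a power-law bound to almost sure positivity.
\end{abstract}

\maketitle

\section{Introduction}

Many limit laws in the analysis of algorithms, random trees and P\'olya urns are known only through a distributional equation that they satisfy. The standard example is R\"osler's equation for Quicksort \cite{Roe91}. The regularity of such a law has to be read off from the equation.

We consider systems of the form
\begin{align}\label{DE}\tag{DE}
X_r\stackrel{d}{=}\sum_{j=1}^\infty A_{r,j}X^{(j)}_{\ell_r(j)}+b_r,\qquad r\in[m]:=\{1,\ldots,m\},
\end{align}
for $\R^d$-valued random variables $X_1,\ldots,X_m$, where:
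\begin{itemize}
\item the maps $\ell_r:\N\to[m]$ are deterministic;
\item the coefficients are random $d\times d$ matrices $A_{r,j}$ and random vectors $b_r$;
\item the $X^{(j)}_{\ell_r(j)}$, $j\geq1$, are copies of $X_{\ell_r(j)}$, independent of each other and of the coefficients.
\end{itemize}
Leckey \cite[Theorem 3.3]{Le19} proved that, under Conditions \eqref{A1}--\eqref{A5} below, each $X_r$ has a bounded $\mathcal C^\infty$ density, and that these densities are Schwartz functions if all moments are finite. The purpose of this note is to give a simpler proof of this theorem. The following earlier work is closest to ours.

\begin{itemize}
\item {\bf Branching processes.} Liu \cite{Liu01} treats nonnegative scalar equations. He first shows that the characteristic function vanishes at infinity, by an argument of a kind already used by Doney \cite{Don72}. He then bounds one factor in the functional equation by a small constant and obtains a polynomial rate from a Gronwall-type lemma. Versions of this scheme for complex weights and for nonnegative matrices are due to Damek and Mentemeier \cite{DaMe18} and to Mei and Liu \cite{MeLi24}.

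\item {\bf Quicksort.} Fill and Janson \cite{FiJa00} show that the Quicksort limit has a Schwartz density. They obtain an initial polynomial rate from an oscillatory integral, raise the exponent repeatedly, and pass to derivatives by interpolation.

\item {\bf General systems.} Leckey \cite{Le19} combines these two methods by way of seven intermediate conditions. His bound on the characteristic functions takes four stages: the laws are non-lattice, the characteristic functions tend to zero, they do so at some polynomial rate, and the rate can be raised indefinitely. This is the only proof of the general theorem that we know of.
\end{itemize}

Our proof also starts from the bound by the two factors that belong to the two largest coefficients. It is shorter for two reasons. First, the largest coefficient changes a frequency by a bounded ratio only. It is therefore enough to look at the first frequency at which the characteristic functions return to \emph{one fixed} level $q<1$. There is no separate non-lattice step, no sequence of levels tending to $1$, and no counting of coefficients. Second, we exchange the roles that the two factors have in \cite[Proposition 3.7]{Le19}. There the largest coefficient supplies the small constant and the second largest carries the rate, so that its negative moments limit the exponent. Here the second largest supplies the small constant. The result is a deterministic recursion
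\[
\psi(x)\leq \mathrm{o}(1)\cdot\psi(ax)
\]
for the envelope $\psi$ of the characteristic functions. It gives all polynomial rates at once, with no Gronwall lemma and no bootstrap.

Several ingredients are not new. First-crossing arguments, the observation that the limit superior at infinity is $0$ or $1$, and the use of one factor as a small constant all occur in the works above; see in particular \cite[Section 3]{Liu01}, \cite[Section 3.1]{DaMe18} and \cite[Section 5]{Le19}. Lemma \ref{lem_local} is standard (cf.\ \cite[Lemma 1.3.15]{MeSc01}), and Lemma \ref{lem_Schwartz} is the interpolation step of Fill and Janson, done here by Taylor's formula. We prove everything we use, except for three textbook facts on Fourier transforms.

These facts and the notation are collected in Section \ref{sec_prelim}. Section \ref{sec_main} states the theorem and the steps leading to it, Section \ref{sec_appl} gives an application, and Section \ref{sec_proofs} contains the complete proof. Section \ref{sec_concl} discusses the hypotheses and shows, by an extra argument, that a further one can be removed.

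\section{Preliminaries and Notation}\label{sec_prelim}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm on $\R^d$, and $e_1,\ldots,e_d$ for the standard basis. The transpose and the operator norm of a matrix $A$ are $A^T$ and $\|A\|_\op$. For $\gamma\in\N_0^d$, the symbol $D^\gamma$ denotes the corresponding partial derivative, of order $|\gamma|=\gamma_1+\cdots+\gamma_d$.

\begin{defn}
A function $h:\R^d\to\C$ is \emph{rapidly decreasing} if $|h(t)|=\bo(\|t\|^{-\beta})$ as $\|t\|\to\infty$ for every $\beta>0$. It is a \emph{Schwartz function} if it is smooth and $D^\gamma h$ is rapidly decreasing for every $\gamma\in\N_0^d$.
\end{defn}

\begin{defn}
The support $\Supp(X)$ of a random vector $X$ in $\R^d$ is in \emph{general position} if it contains points $x_0,\ldots,x_d$ such that $x_1-x_0,\ldots,x_d-x_0$ span $\R^d$.
\end{defn}

Let $\phi(t)=\E[e^{i\langle t,X\rangle}]$ be the characteristic function of $X$. We use the following standard facts; see \cite[Chapter XV]{Fe71} and \cite[Chapter 7]{Ru91}.
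\begin{itemize}
\item[(F1)] If $\phi$ is rapidly decreasing, then $f(x)=(2\pi)^{-d}\int e^{-i\langle t,x\rangle}\phi(t)\,\mathrm dt$ is a density of $X$. It is smooth, and $f$ and all its derivatives are bounded.
\item[(F2)] If all moments of $X$ are finite, then $\phi$ is smooth and $|D^\gamma\phi|\leq\E[\|X\|^{|\gamma|}]$.
\item[(F3)] The Fourier transform of a Schwartz function is a Schwartz function.
\end{itemize}

\section{Main Results}\label{sec_main}

Let $X_1,\ldots,X_m$ solve \eqref{DE}. Throughout we assume that, almost surely, the series in \eqref{DE} converge and $\|A_{r,j}\|_\op\to0$ as $j\to\infty$. Both properties are part of the setting of \cite{Le19}, where they are ensured by the standing assumption that (S.a) or (S.b) holds. Put
\[
\alpha_{r,j}:=\min_{\|t\|=1}\|A_{r,j}^Tt\|.
\]
The nonnegative null sequence $(\alpha_{r,j})_{j\geq1}$ has two largest terms $\amax_r\geq\asec_r$, counted with multiplicity.

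\begin{defn}
Leckey's conditions require that for all $r\in[m]$:
\begin{flalign}
&\amax_r\geq a\text{ a.s., for some constant }a>0,&\label{A1}\tag{A1}\\
&\Prob(\asec_r\leq x)\leq\lambda x^\nu\text{ for all $x>0$, for some constants }\lambda,\nu>0,&\label{A2}\tag{A2}\\
&\|A_{r,j}^T\|_\op\leq1\text{ a.s., for all }j\geq1,&\label{A3}\tag{A3}\\
&\Supp(X_r)\text{ is in general position},&\label{A4}\tag{A4}\\
&\Prob\big(0<\alpha_{r,j}\leq\|A_{r,j}^T\|_\op<1\text{ for some }j\big)>0.&\label{A5}\tag{A5}
\end{flalign}
Letting $x\downarrow0$ in \eqref{A2} gives the weaker condition that for all $r\in[m]$:
\begin{flalign}
&\asec_r>0\text{ a.s.}&\label{A2p}\tag{A2$'$}
\end{flalign}
\end{defn}

The following theorem therefore contains \cite[Theorem 3.3]{Le19}.

\begin{thm}\label{thm_main}
Assume \eqref{A1}, \eqref{A2p}, \eqref{A3} and \eqref{A4}, and let $r\in[m]$. Then $X_r$ has a bounded density $f_r\in\mathcal C^\infty(\R^d)$. If $\E[\|X_r\|^p]<\infty$ for all $p>0$, then $f_r$ is a Schwartz function.
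\end{thm}

Let $\phi_r$ be the characteristic function of $X_r$. The proof works with the continuous function
\[
g:\R^d\to[0,1],\qquad g(t):=\max_{r\in[m]}|\phi_r(t)|.
\]
We show that $g$ is smaller than $1$ near the origin, that it stays away from $1$ from there on, and that this forces rapid decrease.

\begin{lem}\label{lem_local}
Assume \eqref{A4}. There is an $\varepsilon>0$ such that $g(t)<1$ for $0<\|t\|\leq\varepsilon$.
\end{lem}

\begin{lem}\label{lem_gap}
Assume \eqref{A1}, \eqref{A2p}, \eqref{A3} and \eqref{A4}. Then $\limsup_{\|t\|\to\infty}g(t)<1$.
\end{lem}

\begin{prop}\label{prop_decay}
Assume \eqref{A1}, \eqref{A2p} and $\limsup_{\|t\|\to\infty}g(t)<1$. Then $g$ is rapidly decreasing.
\end{prop}

The second assertion of the theorem rests on a general fact that does not involve \eqref{DE}.

\begin{lem}\label{lem_Schwartz}
If a random vector has finite moments of all orders and its characteristic function $\phi$ is rapidly decreasing, then $\phi$ is a Schwartz function.
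\end{lem}

\section{Applications}\label{sec_appl}

Theorem \ref{thm_main} applies wherever Leckey's theorem does, for instance to multi-pivot Quicksort \cite{HIKLN25}, and the estimate \eqref{A2} no longer has to be checked. We give one family of examples.

\medskip
\noindent{\bf Quicksort and Split Trees.} Let $(V_1,\ldots,V_k)$ be a random probability vector and $B$ a real random variable, which may depend on it. The limit laws for Quicksort and for path lengths in split trees solve equations of the form
\begin{align}\label{eq_split}
X\stackrel d=\sum_{j=1}^kV_jX^{(j)}+B,
\end{align}
with the same independence assumptions as in \eqref{DE}.

\begin{cor}
If $\max_jV_j<1$ a.s., then every non-constant solution $X$ to \eqref{eq_split} has a bounded smooth density. This density is a Schwartz function if all moments of $X$ are finite.
\end{cor}

\begin{proof}
The $V_j$ lie in $[0,1]$, the largest is at least $1/k$, and at least two are positive. This gives \eqref{A3}, \eqref{A1} and \eqref{A2p}. For $d=1$, Condition \eqref{A4} says that $X$ is not constant.
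\end{proof}

The corresponding statement in \cite[Section 4]{Le19} requires $\Prob(\max_jV_j\geq1-x)\leq\lambda x^\nu$.

\section{Proofs}\label{sec_proofs}

Decreasing $a$ if necessary, we take the same $a\in(0,1)$ in \eqref{A1} for all $r$. Let $J_r$ be the first index with $\alpha_{r,J_r}=\amax_r$, and let $K_r$ be the first index other than $J_r$ with $\alpha_{r,K_r}=\asec_r$. The random matrices $M_r:=A_{r,J_r}^T$ and $S_r:=A_{r,K_r}^T$ then satisfy, almost surely,
\begin{align}\label{eq_lower}
\|M_rt\|\geq a\|t\|,\qquad\|S_rt\|\geq\asec_r\|t\|\qquad\text{for all }t\in\R^d.
\end{align}

Given the coefficients, the summands in \eqref{DE} are independent. By dominated convergence, the conditional characteristic function of the right-hand side is thus
\[
e^{i\langle t,b_r\rangle}\lim_{n\to\infty}\prod_{j=1}^n\phi_{\ell_r(j)}(A_{r,j}^Tt).
\]
Every factor has modulus at most $1$. Keeping only those with $j=J_r$ and $j=K_r$, and taking expectations, we obtain
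\begin{align}\label{eq_two}
|\phi_r(t)|\leq\E\big[|\phi_{\ell_r(J_r)}(M_rt)|\,g(S_rt)\big]\leq\E\big[g(M_rt)\,g(S_rt)\big].
\end{align}
This is the only use of \eqref{DE}.

\begin{proof}[Proof of Lemma \ref{lem_local}]
As there are finitely many $r$, we may fix one. Let $x_0,\ldots,x_d\in\Supp(X_r)$ be as in the definition of general position. If $|\phi_r(t)|=1$, then $e^{i\langle t,X_r\rangle}$ is a.s.\ constant, so the continuous function $x\mapsto e^{i\langle t,x\rangle}$ is constant on $\Supp(X_r)$. Hence $\langle t,x_k-x_0\rangle\in2\pi\Z$ for all $k\in[d]$. If $\|t\|<2\pi/\max_k\|x_k-x_0\|$, these numbers all vanish, and so $t=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_gap}]
Take $\varepsilon$ from Lemma \ref{lem_local}. By compactness there is a $q\in(0,1)$ with $g(s)<q$ for $a\varepsilon\leq\|s\|\leq\varepsilon$. We claim that $g(t)<q$ for all $\|t\|\geq\varepsilon$.

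Otherwise the closed set $\{t:\|t\|\geq\varepsilon,\ g(t)\geq q\}$ has an element $t$ of smallest norm. By minimality and continuity,
\[
g(s)\leq q\quad\text{for }a\varepsilon\leq\|s\|\leq\|t\|,\qquad\text{and hence}\qquad g(s)<1\quad\text{for }0<\|s\|\leq\|t\|.
\]
By \eqref{eq_lower}, \eqref{A2p} and \eqref{A3}, almost surely $M_rt$ lies in the first of these ranges and $S_rt$ in the second. Thus $g(M_rt)\,g(S_rt)<q$ a.s.\ for every $r$. Now \eqref{eq_two} gives $g(t)<q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_decay}]
Let $\psi(x):=\sup_{\|t\|\geq x}g(t)$. By \eqref{eq_lower} and \eqref{eq_two},
\begin{align}\label{eq_rec}
\psi(x)\leq\rho(x)\,\psi(ax),\qquad\text{where }\rho(x):=\max_{r\in[m]}\E[\psi(\asec_rx)].
\end{align}
As $x\to\infty$, the function $\psi$ decreases to a limit $c$, and $c<1$ by assumption. By \eqref{A2p} and dominated convergence, $\rho(x)\to c$ as well. So \eqref{eq_rec} gives $c\leq c^2$, whence $c=0$.

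Given $\beta>0$, we can therefore choose $x_0>0$ with $\rho(x)\leq a^\beta$ for $x\geq x_0$. Then \eqref{eq_rec} becomes
\[
x^\beta\psi(x)\leq(ax)^\beta\psi(ax),\qquad x\geq x_0.
\]
Applying this until the argument drops below $x_0$, and using $\psi\leq1$, we get $x^\beta\psi(x)\leq x_0^\beta$ for all $x>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_Schwartz}]
By (F2), every derivative of $\phi$ exists and is bounded. By induction on $|\gamma|$, it suffices to show that if $h=D^\gamma\phi$ is rapidly decreasing, then so is each partial derivative $\partial_kh$. For $\delta>0$, Taylor's formula gives
\[
|\partial_kh(t)|\leq\frac{|h(t+\delta e_k)|+|h(t)|}{\delta}+\frac\delta2\,\sup|\partial_k^2h|.
\]
Given $\beta>0$, take $\delta=\|t\|^{-\beta}$. As $\|t\|\to\infty$, the numerator is $\bo(\|t\|^{-2\beta})$, so the right-hand side is $\bo(\|t\|^{-\beta})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
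By Lemma \ref{lem_gap} and Proposition \ref{prop_decay}, $\phi_r$ is rapidly decreasing, so (F1) provides the bounded smooth density $f_r$. If all moments of $X_r$ are finite, then $\phi_r$ is a Schwartz function by Lemma \ref{lem_Schwartz}, and so is $f_r$ by (F1) and (F3).
\end{proof}

\section{Conclusion and Remarks}\label{sec_concl}

The proof of Theorem \ref{thm_main} is complete, and nothing in this section is needed for it. Condition \eqref{A5} played no part, and \eqref{A4} is clearly necessary for a density to exist. We comment on the other three hypotheses.

\medskip
{\bf Condition \eqref{A1}.} This cannot be omitted, as Leckey already observed for continuous time urns. A simple example is the standard exponential law, which has no continuous density on $\R$. It solves $X\stackrel d=UX^{(1)}+UX^{(2)}$ with $U$ uniform on $(0,1)$, and here \eqref{A2}--\eqref{A5} hold.

\medskip
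{\bf Condition \eqref{A2p}.} It is not enough that $\asec_r>0$ with probability close to $1$. Let $p\in(0,1)$ and $\Prob(N=n)=p(1-p)^{n-1}$ for $n\geq1$. The standard exponential law also solves the Galton--Watson equation $X\stackrel d=p\sum_{j=1}^NX^{(j)}$. Here \eqref{A1} and \eqref{A3}--\eqref{A5} hold, and $\Prob(\asec_1=0)=p$.

\medskip
{\bf Condition \eqref{A3}.} This was used only in Lemma \ref{lem_gap}, to keep $M_rt$ and $S_rt$ in the ball of radius $\|t\|$. It can be avoided if the first crossing is replaced by a maximum principle with a penalty term.

\begin{prop}
Lemma \ref{lem_gap}, and hence Theorem \ref{thm_main}, holds without \eqref{A3}.
\end{prop}

\begin{proof}
Take $\varepsilon$ from Lemma \ref{lem_local}. Let $\xi$ be a standard normal vector in $\R^d$, independent of everything else. For a deterministic $d\times d$ matrix $L$ put $G_r(L):=\E[|\phi_r(L\xi)|]$. This function is continuous and $G_r(0)=1$. With $X_r'$ an independent copy of $X_r$,
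\[
G_r(L)^2\leq\E\big[|\phi_r(L\xi)|^2\big]=\E\big[\exp\big(-\tfrac12\|L^T(X_r-X_r')\|^2\big)\big].
\]
This upper bound is continuous in $L$. It is less than $1$ for $L\neq0$, because then $0<\|L\xi\|\leq\varepsilon$ with positive probability. It does not increase when $L$ is multiplied by a number greater than $1$. By compactness there is thus a $q<1$ such that, for all $r$,
\[
G_r(L)\leq q\quad\text{if }\|L\|_\op\geq1,\qquad\qquad g(s)\leq q\quad\text{if }a\varepsilon\leq\|s\|\leq\varepsilon.
\]

Suppose that $|\phi_{r_0}(t_0)|>q$ for some $r_0$ and some $t_0$ with $\|t_0\|>\varepsilon$. Choose $\delta>0$ so small that $|\phi_{r_0}(t_0)|+G_{r_0}(\delta I)>1+q$, where $I$ is the identity matrix, and put $u:=t_0/\delta$. Consider
\[
F(r,L):=|\phi_r(Lu)|+G_r(L)\qquad\text{on the closed set }\mathcal D:=[m]\times\{L:\|Lu\|\geq a\varepsilon\}.
\]
We have $F(r_0,\delta I)>1+q$, whereas $F\leq1+q$ if $\|L\|_\op\geq1$. So $F$ attains its maximum over $\mathcal D$ at some $(r,L)$, and $F(r,L)>1+q$. It follows that $|\phi_r(Lu)|>q$, and hence $\|Lu\|>\varepsilon$. Writing $r':=\ell_r(J_r)$, we get from \eqref{eq_lower} that $(r',M_rL)\in\mathcal D$ a.s. By \eqref{eq_two},
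\begin{align*}
|\phi_r(Lu)|&\leq\E\big[|\phi_{r'}(M_rLu)|\big],\\
G_r(L)&\leq\E\big[|\phi_{r'}(M_rL\xi)|\,g(S_rL\xi)\big]<\E\big[G_{r'}(M_rL)\big].
\end{align*}
To see that the last inequality is strict, note that $S_rL\neq0$ a.s.\ by \eqref{A2p}. Given the coefficients, there is therefore a positive probability that both $\phi_{r'}(M_rL\xi)\neq0$ and $0<\|S_rL\xi\|\leq\varepsilon$, since this holds for Lebesgue-almost every sufficiently small $\xi$. Adding the two lines gives $F(r,L)<\E[F(r',M_rL)]$, which contradicts maximality. Thus $g(t)\leq q$ for $\|t\|>\varepsilon$.
\end{proof}

Consequently, under \eqref{A1} and \eqref{A2p} alone, $X_1,\ldots,X_m$ all have bounded smooth densities if and only if all their supports are in general position.

\end{document}
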